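\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}

\title{Anti-deterministic time series with the largest \\ possible error of analogue forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Anti-deterministic data avoid lines in recurrence plots, and their nearest neighbour prediction error was found numerically to exceed the white noise value $\sqrt2\,\sigma$. We determine the limits of this behaviour. We construct a computable time series whose finite blocks have exactly the limiting distributions of white noise, while its prediction error tends to $\sqrt7\,\sigma$, the largest value possible. This holds for all embedding dimensions, numbers of neighbours and horizons at once. A second, simple algorithm keeps the first $N$ delay vectors of every dimension $d$ at least $N^{-1/d}/8$ apart, which is optimal up to the constant. The two extremes exclude each other, and we find the sharp order of the trade-off between them.
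\end{abstract}

\maketitle

\section{Introduction}

A forecaster who does not know the equations of a system can still consult its history. In the method of analogues \cite{Lorenz,Farmer} one forms from a time series $x_1,x_2,\ldots\in[0,1]$ the delay vectors $X_t=(x_{t-d+1},\ldots,x_t)$. To predict $l$ steps ahead, one finds the $k$ vectors $X_j$, $j\le t-l$, which are closest to $X_t$ in the Euclidean or the maximum norm. The forecast $\hat x_{t+l}$ is an average of their successors $x_{j+l}$, with arbitrary nonnegative weights. Its error $E(N)$ is given by
\be
E(N)^2=\frac1N\sum_{t\le N}(\hat x_{t+l}-x_{t+l})^2 ,
\ee
where the first few $t$, for which there are not enough neighbours, are left out.

The supply of analogues can be read off from the recurrence plot \cite{Eckmann}, which marks the pairs $i,j\le N$ with $\abs{x_i-x_j}<\eps$. Apart from its main diagonal, the plot contains a diagonal line of length $d$ exactly when $\eps$ exceeds the separation
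\be
s_d(N)=\min_{d\le i<j\le N}\norm{X_i-X_j}_\infty .
\ee

The natural reference is uniform white noise, with standard deviation $\sigma=1/\sqrt{12}$. With one neighbour its prediction error is $\sqrt2\,\sigma$. Its separation is typically at most of order $N^{-2/d}$, by the birthday problem for the $\lfloor N/d\rfloor$ non-overlapping vectors. Urbanowicz, Kantz and Ho{\l}yst \cite{UKH} discovered that a deterministic rule can go beyond noise in both respects, and named such behaviour anti-deterministic (AD). They place each new point as far as possible from the past. For a range of embedding dimensions they observed errors above $\sqrt2\,\sigma$, and minimal distances about $1.75$ times those of shuffled data. Their evidence is numerical. It leaves open whether the effect survives as $N\to\infty$, whether one series can show it in all dimensions, and how large it can be.

Parts of this picture have been studied elsewhere. The binary sequence of Ehrenfeucht and Mycielski \cite{EM} always contradicts its best analogue, but to our knowledge even its frequency of ones has not been proved to tend to $1/2$ (see \cite{Krishna}). Schroeder and Weil \cite{SW} constructed symbolic sequences and geodesics whose return times are exponentially long. For a given $d$ there are sequences of vectors with low discrepancy and separation of order $N^{-1/d}$ \cite{Dick}, but their coordinates need not be delays of one scalar series. Closest to our forecasting results is the work of Blanchard \cite{Blanchard} (see also \cite{Dasgupta}). He constructed an equidistributed input on $[0,1]$ on which nearest neighbour classification has error rate one, by letting points approach a misleading example geometrically. We borrow this device. In his setting the labels come from a separate function, and the points lie exponentially close together. In a time series every label is also the next input, and each value enters vectors of all dimensions.

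Two elementary bounds limit what can be achieved. Open cubes of side $s=s_d(N)$ around the delay vectors are disjoint, so that $(N-d+1)s^d\le(1+s)^d$ and
\be\label{eq.pack}
\limsup_{N\to\infty}N^{1/d}s_d(N)\le1 .
\ee
Moreover, no forecast in $[0,1]$ misses a value $x$ by more than $m(x)=\max(x,1-x)$. For uniformly distributed data this gives
\be\label{eq.max}
\limsup_{N\to\infty}E(N)^2\le\int_0^1m(x)^2\,dx=\frac7{12}=7\sigma^2 .
\ee

A series is called completely uniformly distributed (CUD) if, for every $d$, the frequency of visits of $X_t$ to any box in $[0,1]^d$ tends to the volume of the box. Such a series has all the limiting block distributions of white noise. We prove the following four statements.

(A) {\it A simple variational rule generates a series with}
\be\label{eq.A}
s_d(N)\ge\tfrac18N^{-1/d}\quad\mbox{for all } N>d\ge1 .
\ee

(B) {\it Let $k,h\ge1$ and $q\ge2kh$ be integers, and put $Q=q^h$. There is a computable CUD series such that in every dimension $d$}
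\be\label{eq.Bsep}
s_d(N)\ge32^{-(Q+3)}N^{-1/d}
\ee
{\it for all large $N$, and every analogue forecast with at most $k$ neighbours and horizon $l\le h$ satisfies}
\be\label{eq.Berr}
\liminf_{N\to\infty}E(N)/\sigma\ge\sqrt7\,(1-k/q)^{3h/2} .
\ee

(C) {\it Let $\omega(N)$ be any computable, nondecreasing and unbounded sequence of positive integers. There is a computable CUD series such that}
\be\label{eq.C}
\lim_{N\to\infty}E(N)/\sigma=\sqrt7
\ee
{\it for every fixed dimension, number of neighbours and horizon, and $s_d(N)\ge N^{-1/d}/\omega(N)$ for every $d$ and all large $N$.}

(D) {\it Suppose that a uniformly distributed series satisfies $s_d(N)\ge cN^{-1/d}$ for one $d$, some $0<c\le1$ and all large $N$. Then the forecast with this $d$ and $k=l=1$ satisfies}
\be\label{eq.D}
\limsup_{N\to\infty}E(N)^2\le\frac7{12}-\frac{1}{32\cdot5^d\log_2(16d/c)} .
\ee

Thus the gain in separation over noise can grow like $N^{1/d}$, and the bound (\ref{eq.max}) is attained. By (D), the factor $\omega$ in (C) cannot be replaced by a constant. In (B) and (C) the meaning of ``large $N$'' depends on $d$.

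\section{\label{sec.simple}A simple algorithm for data without recurrence lines}

As in \cite{UKH}, each new value optimizes a function of the whole past. Our function charges a price for every line of the recurrence plot that has been started. It is a continuous version of the weight that Miller \cite{Miller} used to avoid forbidden words.

Put $\eps_{jd}=j^{-1/d}/8$. For $1\le i<j$ and $d\ge1$, call the triple $(i,j,d)$ open at time $N$ if $j\le N\le j+d-1$ and
\[
\abs{x_{i+n}-x_{j+n}}<\eps_{jd}\quad\mbox{for }n=0,\ldots,N-j .
\]
Define
\be
W_N=\sum_{(i,j,d)\ {\rm open}}(4\eps_{jd})^{\,j+d-1-N} .
\ee
The initial value $x_1$ is arbitrary, and $x_{N+1}$ is the smallest point of $[0,1]$ that minimizes $W_{N+1}$. This point exists, since $W_{N+1}$ is a sum of nonnegative multiples of indicators of open sets, and hence lower semicontinuous in $x_{N+1}$.

We show by induction that $W_N<1$, starting from $W_1=0$. A completed line, that is, an open triple with $N=j+d-1$, has weight one. So if $W_N<1$ there is none. Now average over $x_{N+1}\in[0,1]$. An open triple stays open on a set of measure at most $2\eps_{jd}$, and its weight is then divided by $4\eps_{jd}$. These triples therefore contribute at most $W_N/2$. The new triples have $j=N+1$. For each $d$ there are $N$ of them, each with mean weight at most $2\eps_{jd}(4\eps_{jd})^{d-1}=2^{-d-1}/(N+1)$. Consequently
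\be
\min W_{N+1}\le\frac{W_N}2+\sum_{d\ge1}2^{-d-1}<1 .
\ee
No line is ever completed. Hence segments of length $d$ starting at $i<j\le N$ differ in some position by at least $\eps_{jd}\ge N^{-1/d}/8$, which proves (A).

\section{\label{sec.block}A block algorithm for AD data generation}

To control forecasts we must also decide which past vector is the nearest. Neighbours in dimension $d$ are found at distances of order $N^{-1/d}$, and for different $d$ these scales are far apart. We therefore write each value as a sum with one term for each scale, and let that term fix the neighbours in its own dimension.

For (B) the parameters $k,h,q$ are constant. For (C) we take
\be\label{eq.grow}
k=h=j,\qquad q=2j^3 ,
\ee
where $j=j(N)$ is the largest integer for which $Q=q^h$ satisfies $Q\le\ln\ln\ln N$ and $32^{Q+3}\le\omega(N)$. This $j(N)$ is nondecreasing and tends to infinity.

The series consists of $N_*$ initial terms followed by blocks, where $N_*$ is a large constant. For a block that follows $N$ existing terms put
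\begin{gather}
D=\lfloor\ln\ln\ln N\rfloor,\quad L=D^2,\quad H=N^{1/(4D^2)},\nonumber\\
\rho_e=\kappa N^{-1/e},\quad r_e=H\rho_e,\quad\delta_e=\tfrac12 8^{-Q}\rho_e ,
\end{gather}
where $e=1,\ldots,D$ and $\kappa=2^{-14}Q^{-2}$. We also set $r_0=0$.

{\it Letters.} A letter is a vector $a=(a^1,\ldots,a^h)\in\set{1,\ldots,q}^h$. It is called a decoy if all its components are at most $k$. There are $k^h\ge k$ decoys. Number the letters by $\nu(a)=1,\ldots,Q$, with the decoys first, and put
\be
\lambda(a)=\begin{cases}\nu(a)\,8^{-Q}&\mbox{if $a$ is a decoy},\\ 4^{-\nu(a)}&\mbox{otherwise}.\end{cases}
\ee
Since $Q8^{-Q}\le4^{-Q}/2$, the values for different letters are at least $8^{-Q}$ apart. If $a$ is not a decoy, then $\lambda(a)\le1/16$, and for $\nu(a')<\nu(a)$
\be\label{eq.lambda}
\abs{\lambda(a)-\lambda(a')}\ \begin{cases}\le\lambda(a)&\mbox{if $a'$ is a decoy},\\ \ge3\lambda(a)&\mbox{otherwise}.\end{cases}
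\ee
This is the geometric approach of \cite{Blanchard}.

{\it Rows.} The block is a concatenation of rows of $L$ terms. The position $n=1,\ldots,L$ within a row is called the column. There is one row for each label $(\tau,u)$, where $\tau\in\set{0,1}^L$ and $u=(u_{1-h},\ldots,u_{L+D-1})$ is a word of letters. As in Champernowne's construction \cite{Champ}, the labels are listed lexicographically, with letters ordered by $\nu$. The length of the block is $P=L2^LQ^{L+D+h-1}$.

Put $\phi_n=1$ if $u_{n-l}^{\,l}\le k$ for at least one $l\in\set{1,\ldots,h}$, and $\phi_n=0$ otherwise. The fraction of rows with $\phi_n=1$ is
\be
w=1-(1-k/q)^h,\qquad \frac1q\le w\le \frac{kh}q\le\frac12 .
\ee
We divide $[0,1)$ into four intervals, each of length at least $1/(2q)$:
\begin{align}
I(0,0)&=[\tfrac w2,\tfrac12),& I(0,1)&=[1-\tfrac w2,1),\nonumber\\
I(1,0)&=[\tfrac12,1-\tfrac w2),& I(1,1)&=[0,\tfrac w2).\label{eq.I}
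\end{align}
Switching the second argument from $0$ to $1$ leads to the opposite end of the unit interval. The term in column $n$ of row $(\tau,u)$ is
\be\label{eq.x}
x=b_n+\sum_{e=1}^D\left[z_{e,n}+\rho_e\lambda(u_{n+e-1})\right].
\ee
Here $b_n\in I(\tau_n,\phi_n)$ is a base variable and $z_{e,n}\in[0,r_e)$ is a variable of level $e$. The candidates for each variable are $2^N$ equally spaced points of its interval.

{\it Sharing.} Two different rows use the same variable $z_{e,n}$ if and only if $n\ge2$, their $\tau$ agree, and their words $u$ agree outside the positions $n,\ldots,n+e-1$. The same rule with $e=D$ applies to $b_n$. This is consistent, because $\phi_n$ depends only on positions before $n$. Different columns and different blocks share no variables.

{\it Sizes.} We have $h\le Q\le D$ and $\ln N\ge\exp(\exp D)$. So for large $N$ the numbers $P$, $8^QD$ and $\kappa^{-D}$ are at most $\ln N$. On the other hand, $H$ exceeds any fixed power of $\exp\sqrt{\ln N}$. The definitions also give $\rho_{e+1}\ge H^2\rho_e$ and $r_D\le1/H$. Hence, if $N_*$ is large enough,
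\begin{gather}
\sum_{f\le e}(r_f+\rho_f)\le2r_e,\label{eq.tail}\\
2Dr_{e-1}\le\delta_e,\qquad\delta_{e+1}\ge\rho_e .\label{eq.scales}
\end{gather}

{\it Prohibitions.} The base variables are chosen first, and then the levels $D,D-1,\ldots,1$, each in order of first appearance. A candidate for a base variable is forbidden if it lies within $3r_D$ of a base variable already chosen in the block, or within $2r_D$ of the right end of its interval. This excludes at most a fraction
\be\label{eq.base}
32qP/H\le1/4
\ee
of the candidates. By Eq.~(\ref{eq.tail}), each term then lies in $I(\tau_n,\phi_n)$, and two terms of the block with different base variables differ by at least $r_D$.

While level $e$ is being chosen, give the terms of the block the provisional values obtained by dropping the levels below $e$ from Eq.~(\ref{eq.x}). Each provisional $e$-dimensional vector $X_t$, $N<t\le N+P$, is completed by the last of its variables to be chosen. A candidate is forbidden if it completes such a vector at maximum norm distance less than $\rho_e$ from an old vector $X_j$, $j\le N$. If more than a fraction $2^{-e-2}$ of the candidates would be forbidden, the prohibition is lifted for that variable.

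Each of the $N_*$ initial terms is a base variable on its own. It has $2^{N_*}$ equally spaced candidates in $[0,1)$, and only repetitions of earlier values are forbidden.

{\it Selection.} By the random version of the algorithm we mean the one that picks each variable uniformly among its permitted candidates. For a box $C\subset[0,1]^d$, let $Y(C)$ be the number of times $t$ in a block with $X_t\in C$. Let $\bar Y(C)$ be its expectation in the random version, given all choices before that block. Appendix~\ref{sec.app} gives a deterministic, computable selection rule with two properties:

(i) no prohibition is ever lifted;

(ii) for each box $C$ with rational corners, the sum of $Y(C)-\bar Y(C)$ over the blocks completed by time $N$ is $o(N)$.

This rule completes the definition of the series.

\section{Properties}

We first identify the vectors that come close to each other. Fix $d$ and a block with $D\ge d$. Call two times of the block siblings if they lie in the same column $n\ge d+1$ and their labels differ only in the letter $u_n$. We claim that for $t$ in the block and any $j<t$,
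\be\label{eq.far}
\norm{X_t-X_j}_\infty\ge\rho_d/2\quad\mbox{unless $t,j$ are siblings}.
\ee
For siblings with letters $u_n$ and $u_n'$ we claim that, in both norms,
\be\label{eq.sib}
\Big|\,\norm{X_t-X_j}-\rho_d\abs{\lambda(u_n)-\lambda(u_n')}\,\Big|\le\delta_d .
\ee

If $j\le N$, the provisional distance at level $d$ is at least $\rho_d$ by (i). The lower levels change it by at most $2r_{d-1}\le\rho_d/2$, which gives Eq.~(\ref{eq.far}).

Now let $j$ be in the block, and suppose that $\norm{X_t-X_j}_\infty<\rho_d$. Since $\rho_d\le r_D$, the terms $x_t$ and $x_j$ share their base variable. So they lie in the same column $n\ge2$ of two different rows. If $d>1$, the preceding components lie in column $n-1$ of these rows, and the argument can be repeated. After $d$ steps we find that $i=n-d+1\ge2$ and that the rows share $b_i,\ldots,b_n$. They therefore have the same $\tau$, and their words agree outside the positions $n,\ldots,i+D-1$.

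Write the last position of disagreement as $i+f-1$, where $d\le f\le D$. In column $i$ the two rows share $b_i$ and all $z_{e,i}$ with $e\ge f$. Their $\lambda$ terms agree for $e>f$ and differ for $e=f$. The first components of the two vectors thus differ by at least
\[
8^{-Q}\rho_f-2r_{f-1}\ge\delta_f .
\]
For $f>d$ this is at least $\rho_d$, contrary to our assumption. Hence $f=d$, only $u_n$ differs, and $t,j$ are siblings. This proves Eq.~(\ref{eq.far}).

In the columns $i,\ldots,n$, siblings share the base variables and all variables of levels $e\ge d$. Among the $\lambda$ terms of these levels, $u_n$ occurs only for $e=d$ in column $i$. The lower levels contribute at most $2r_{d-1}$ to the difference in each of the $d$ components. Equation~(\ref{eq.sib}) now follows from Eq.~(\ref{eq.scales}).

Together, the two estimates show that $X_t$ has distance at least
\[
\delta_d=2^{-3Q-15}Q^{-2}N^{-1/d}\ge32^{-(Q+3)}\,t^{-1/d}
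\]
from all earlier vectors. The case $d=1$ applies to every block, so all terms of the series are distinct. In particular, the finitely many vectors that occur before $D$ reaches $d$ have positive mutual distances. Since $Q$ is nondecreasing, Eq.~(\ref{eq.Bsep}) follows for all large $N$. With the choice (\ref{eq.grow}) we obtain the separation stated in (C).

It remains to see that this fine structure leaves no trace in the block distributions. Take $d$ consecutive columns of a given row. In the random version each of their $d$ base variables is, given all previous choices, uniform on its candidates up to an error $32qP/H\to0$ in total variation. Up to $d$ times this error, they are therefore independent and uniform on their candidates.

Now let the row be uniformly random as well. Different $\phi_n$ depend on disjoint sets of components of $u$. Hence the intervals $I(\tau_n,\phi_n)$ are independent, and each of the four possibilities has probability equal to its length. The spacing of the candidates tends to zero, and so does the difference of at most $2r_D$ between a term and its base variable. Finally, only a fraction at most $d/L\to0$ of the vectors reach back beyond the start of a row. Thus $\bar Y(C)/P$ tends to the volume of $C$, whatever the earlier choices were. By (ii), and since $P=o(N)$, the frequency of visits to $C$ has the same limit. Rational boxes approximate all boxes, so the series is CUD.

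\section{Time Series Analysis}

Consider a forecast in dimension $d$ with at most $k$ neighbours and horizon $l\le h$. Let $t$ lie in column $n$ of a block with $D\ge d$, where $d+1\le n\le L-h$. The excluded times have density zero.

Suppose that $x_{t+l}\in[w/2,1-w/2)$. Then $\phi_{n+l}=0$ in this row, so $u_n^{\,l}>k$ and $u_n$ is not a decoy. The siblings of $t$ whose letter is a decoy lie in earlier rows, and their successors are known at time $t$. We have $\delta_d\le\rho_d\lambda(u_n)/2$, so by Eqs.~(\ref{eq.lambda}) and (\ref{eq.sib}) their distance from $X_t$ is at most
\[
\tfrac32\rho_d\lambda(u_n)\le\tfrac3{32}\rho_d .
\]
Every other earlier sibling is at distance at least $\frac52\rho_d\lambda(u_n)$, and every remaining past vector is at distance at least $\rho_d/2$. There are at least $k$ decoys, so all neighbours used by the forecast are decoy siblings.

In the row of a decoy sibling, $\phi_{n+l}=1$ while $\tau_{n+l}$ is unchanged. The forecast therefore lies in $I(\tau_{n+l},1)$, whereas the true value lies in $I(\tau_{n+l},0)$. By Eq.~(\ref{eq.I}),
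\be\label{eq.point}
(\hat x_{t+l}-x_{t+l})^2\ge g_w(x_{t+l}) ,
\ee
where $g_w(x)=(m(x)-w/2)^2$ on $[w/2,1-w/2)$. Setting $g_w=0$ elsewhere makes Eq.~(\ref{eq.point}) valid for every value of $x_{t+l}$. For constant parameters, uniform distribution now gives
\be
\liminf_{N\to\infty}E(N)^2\ge\int_0^1g_w(x)\,dx=\frac7{12}(1-w)^3 .
\ee
This is Eq.~(\ref{eq.Berr}), and (B) is proved.

With the choice (\ref{eq.grow}), any fixed number of neighbours and any fixed horizon are eventually covered, and $w\to0$. Since $g_w\ge g_{w_0}$ for $w\le w_0$, the lower limit of $E^2$ is at least $\frac7{12}(1-w_0)^3$ for every small $w_0>0$. Together with Eq.~(\ref{eq.max}) this proves (C).

We turn to (D). An error close to the maximum requires that the few vectors with extreme successors serve as neighbours very often. The role of such repeated use was pointed out in \cite{Blanchard}. We show that separation limits it.

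Let $N$ be large, and for $t\le N$ let $R_t\ge cN^{-1/d}$ be the distance from $X_t$ to its nearest predecessor. Divide $[0,1]^d$ into $\lfloor(N/4)^{1/d}\rfloor^d$ equal cubes, whose side is at most $8N^{-1/d}$. Discard the first visit to each cube. This removes at most $N/4$ times, and all the others have $R_t\le8dN^{-1/d}$.

Consider the times $t$ with a given nearest neighbour $X_j$ and with $R\le R_t<2R$. Their vectors are at least $R$ apart, because the later of any two has $R_t\ge R$. The open balls of radius $R/2$ around them are disjoint and lie in a ball of radius $5R/2$, so there are at most $5^d$ of them. Summing over dyadic values of $R$, we see that each $X_j$ serves at most
\be
B=5^d\log_2(16d/c)
\ee
of the retained times.

Put $\eta=1/(8B)$. By uniform distribution, $2\eta N+o(N)$ successors $x_{j+1}$ lie outside $[\eta,1-\eta]$. They supply at most $N/4+o(N)$ of the retained forecasts. Hence at least $N/2-o(N)$ forecasts lie inside $[\eta,1-\eta]$. For each of these the squared error is at most $(m-\eta)^2\le m^2-\eta/2$, where $m=m(x_{t+1})\ge1/2$. The bound (\ref{eq.max}) is thus lowered by $\eta/4$, which is Eq.~(\ref{eq.D}).

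Statements (B) and (D) match. Take $k=h=1$, and consider the CUD series that satisfy $s_d(N)\ge cN^{-1/d}$ eventually in every dimension. Let $\Delta(c)$ be the infimum of the numbers $\Delta$ for which one of them has $\liminf E^2\ge7/12-\Delta$ in every dimension. Applying (D) with $d=1$, and (B) with any $q\ge2$ for which $32^{-(q+3)}\ge c$, we obtain
\be
\frac1{160\log_2(16/c)}\le\Delta(c)\le\frac7{4q} .
\ee
Taking the largest such $q$ shows that $\Delta(c)$ is of exact order $1/\ln(1/c)$ as $c\to0$.

\section{Applications}

It was suggested in \cite{UKH} that AD data could provide starting points for global optimization. The algorithm of Sec.~\ref{sec.simple} gives this idea a guarantee. A single scalar stream, read in windows of any length $d$, yields points whose minimal distance is asymptotically within a factor $8$ of the best possible. Neither $d$ nor the sample size has to be known in advance.

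Our results also bear on tests for randomness. For the series in (C), the autocorrelations at fixed lags, the block entropies for fixed partitions into intervals and the correlation sums at fixed $\eps$ all converge to their white noise values. Agreement of all these limits with noise therefore implies no upper bound on the error of analogue forecasts beyond the trivial one, Eq.~(\ref{eq.max}).

For the use of AD data in encryption or in games, the same series is a warning. The proof of Eq.~(\ref{eq.point}) shows that forecast and outcome lie on opposite sides of $1/2$ at a set of times of density one. An opponent who knows this can reverse the forecast. As in \cite{UKH}, being less predictable than noise refers to the method of analogues.

\section{Conclusions}

Anti-determinism persists for infinitely long series and can occur in all embedding dimensions at once. It is compatible with the exact block distributions of white noise. The prediction error can reach the absolute maximum $\sqrt7\,\sigma$, and the separation can reach the packing order $N^{-1/d}$. Keeping a separation $cN^{-1/d}$ costs an amount of order $1/\ln(1/c)$ in squared error.

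These results concern new algorithms, and we make no claim about the particular utility function of \cite{UKH}. The bound (A) holds for every length of the series. Statements (B) and (C) are asymptotic, and our choice of $D$ makes the required lengths far too large for practical use. A fast generator with the same properties remains to be found.

\appendix
\section{\label{sec.app}A deterministic rule for selecting the variables}

We show that the random version rarely fails, and then remove the randomness. Throughout, $N\ge N_*$ is the number of terms preceding a block, and all parameters are those of that block. These values of $N$ do not depend on the choices made.

{\it Test boxes.} A test box of level $e\le D$ is a product of $e$ intervals of the form $[i\ell,(i+2)\ell]$ with integer $0\le i\le1/\ell$. Here $\ell=2r_e$ in one coordinate and $\ell=2\rho_e$ in the others. There are at most $D^2\kappa^{-D}N\le N^2$ test boxes. Put
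\be
A_e=(32Q\kappa)^eH\ge H/\ln N ,
\ee
and call a test box crowded if it contains more than $13A_e$ of the $e$-dimensional vectors $X_j$, $j\le N$.

If no test box is crowded, no prohibition is lifted in the block. Indeed, a variable of level $e$ occurs in at most $Q^e$ terms, so it completes at most $eQ^e$ vectors. In each of them it moves exactly one component, over a range $r_e$. The old vectors that can come within $\rho_e$ of this moving vector lie in a box with one side $r_e+2\rho_e\le2r_e$ and all other sides $2\rho_e$. They therefore lie in one test box. Each of them forbids at most a fraction $2/H+2^{-N}\le4/H$ of the candidates. The total forbidden fraction is at most
\be
eQ^e\cdot13A_e\cdot\frac4H=52\,e\,2^{-9e}\le2^{-e-2} .
\ee

{\it Probability of crowding.} Put $T=\exp\sqrt{\ln N}$. A block containing a time in $(T,N]$ follows $N'\ge T/2$ terms. Its variables have at least $2^{T/2}\ge N^2$ candidates, and the same is true of initial terms with times above $T$. Since $D(N')\ge D-1$, its rows have length at least $(D-1)^2\ge D$. Hence any $D$ consecutive terms in $(T,N]$ use pairwise disjoint sets of variables.

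Take terms $x_{t_i}$ with times in $(T,N]$ and pairwise disjoint sets of variables, and intervals $J_i$ of length $\abs{J_i}\ge N^{-2}$. We claim that in the random version
\be\label{eq.dens}
\Pr(x_{t_i}\in J_i\mbox{ for all }i)\le\prod_i8Q\abs{J_i} .
\ee
Given all earlier choices, the probability of any candidate exceeds the uniform one by at most a factor $(1-\frac14)^{-1}$ for a base variable, and $(1-2^{-e-2})^{-1}$ at level $e$. The product of these factors over the variables of one term is at most $2$, because $\frac14+\sum_{e\ge1}2^{-e-2}=\frac12$. The sets of candidates are fixed in advance. We may therefore sum out the variables involved in reverse order of selection, and replace them by independent uniform variables at the cost of a factor $2$ per term. For independent variables, fix all but the base variables. Then $x_{t_i}\in J_i$ has probability at most $2Q\abs{J_i}+N^{-2}\le4Q\abs{J_i}$, independently for different $i$. This proves Eq.~(\ref{eq.dens}).

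Split the times $T+D<j\le N$ into residue classes modulo $2P$. Each class has $M\le N/P$ members. Earlier blocks have length at most $P$, so different vectors of one class share no variables. By Eq.~(\ref{eq.dens}), any $i$ given vectors of a class all lie in a given test box with probability at most $p^i$, where
\[
p=(8Q)^e(4\rho_e)^eH=A_e/N .
\]
For $i=\lceil6A_e/P\rceil$, the probability that the class puts at least $i$ vectors into the box is at most
\be
\binom Mi p^i\le\left(\frac{3Mp}i\right)^i\le2^{-i}\le2^{-6H/\ln^2N} .
\ee
If no class does so, the box contains at most $12A_e+T+D\le13A_e$ vectors. Summing over classes and boxes, we find that some test box is crowded with probability at most $1/(2N^2)$, provided $N_*$ is large.

{\it Frequencies.} List all rational boxes of all dimensions as $C_1,C_2,\ldots$. Let $S_N(C)$ be the sum of $Y(C)-\bar Y(C)$ over the blocks completed by time $N$. This is a martingale with at most $N$ increments, each bounded in absolute value by $\ln N$. By the Azuma--Hoeffding inequality \cite{Azuma}, a sum of $n$ martingale increments bounded by $\beta$ exceeds $y$ in absolute value with probability at most $2\exp[-y^2/(2n\beta^2)]$. So the probability that $\abs{S_N(C_i)}>N^{2/3}$ for some $i\le N$ is at most
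\be
2N\exp\left(-\frac{N^{1/3}}{2\ln^2N}\right)\le\frac1{2N^2} .
\ee

{\it The rule.} Say that a failure occurs at $N$ if a test box is crowded or if $\abs{S_N(C_i)}>N^{2/3}$ for some $i\le N$. This event has probability at most $N^{-2}$. It depends on finitely many choices, and it is decidable because all numbers involved are algebraic. A series without failures has the properties (i) and (ii).

We now use the method of conditional expectations \cite{ES}; a similar passage from measure to computation yields absolutely normal numbers \cite{BF}. Let $U$ be the expected total number of failures in the random version, given the choices made so far. Initially $U\le\sum_{N\ge N_*}N^{-2}<1/2$. The value of $U$ can be computed to any precision: if the choices so far have probability $\pi_0>0$, the failures beyond $N'$ contribute at most $1/(N'\pi_0)$, and the rest is a finite sum.

At the $i$th choice, compute $U$ for every permitted candidate with error at most $2^{-i-3}$, and take the first candidate with the smallest computed value. The previous value of $U$ is the average over these candidates, so $U$ increases by at most $2^{-i-2}$. It therefore always stays below $3/4$. A failure would force $U\ge1$, so none occurs.

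\end{document}
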